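# An infinite product for a singly periodic minimal surface of genus one with two limit ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Mazet's theorem that there is a properly embedded singly periodic minimal surface whose quotient has genus one, infinitely many parallel Scherk ends and two limit ends. The Gauss map is written down as an infinite product. One application of the Schauder–Tychonoff theorem closes all the periods. Embeddedness comes from the interlacing of the zeros and poles of the product.

## 1. Introduction

An end of a minimal surface in $\mathbb R^3/\mathbb Z\tau\cong\mathbb R^2\times\mathbb S^1$ is a *Scherk end* if it is an annulus asymptotic to the quotient of a half-plane. Scherk ends are *parallel* if these half-planes are parallel. A *limit end* is an accumulation point of the space of ends.

**Theorem** (Mazet [5, Theorem 1]). *There exists a properly embedded singly periodic minimal surface in $\mathbb R^3$ whose quotient in $\mathbb R^2\times\mathbb S^1$ has genus $1$, an infinite number of parallel Scherk ends and two limit ends.*

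### Previous proofs

I know of three proofs. All rest on nonlinear elliptic equations.

* Mazet [5] adds a handle to Karcher's half-plane layers [4]. He solves the maximal surface equation on a punctured strip and conjugates twice. The proof uses the existence theorems of Jenkins–Serrin, Bartnik–Simon and Klyachin–Miklyukov, the theory of divergence lines, a uniqueness theorem on unbounded domains, a regularity theorem at the puncture, and Krust's theorem.
* Mazet and Traizet [6, Corollary 1] extend this method to every finite genus, closing the periods with the Poincaré–Miranda theorem.
* Hauswirth, Morabito and Rodríguez [3, Theorem 1.2] also obtain every finite genus. They glue two halves of a half-plane layer to a Costa–Hoffman–Meeks surface, which requires an analysis of the Jacobi operator on each piece.

### What is new

The new contribution is a proof of the Theorem by one-variable function theory. It gives the Weierstrass data explicitly, in (1) and (2) below, up to a sequence of real constants. We solve no partial differential equation, take no limit of surfaces and use no conjugate surface. The constants are found from order-of-magnitude estimates and one first-order expansion, with no linearized operator to invert.

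We obtain a surface as in the Theorem for each small value of a parameter $\varepsilon$. We do not reprove the further results of [3, 5, 6], such as Mazet's two-parameter family and its asymptotics, or the examples of higher genus.

The proof uses three textbook results.

**(W) Weierstrass representation** [8]. Let $\Phi=(\phi_1,\phi_2,\phi_3)$ be holomorphic $1$-forms on a Riemann surface, with no common zero and with $\sum\phi_j^2=0$. Then any map $X$ with $dX=\operatorname{Re}\Phi$ is a conformal minimal immersion.

**(S) Schauder–Tychonoff theorem** [10, Theorem 5.28]. Every continuous self-map of a countable product of compact intervals, with the product topology, has a fixed point.

**(MP) Extended maximum principle** [9, Theorem 3.6.9]. Let $h$ be a bounded harmonic function on a plane domain whose boundary contains a segment. Suppose that the limit values of $h$ lie in $[\alpha,\beta]$ at all but countably many boundary points in the Riemann sphere. Then $\alpha\le h\le\beta$.

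### Credit for ideas

Cutting the surface into four pieces by symmetry planes is standard, and is done in [5, 6]. Finite products on a half-plane are the usual Weierstrass data for the related doubly periodic surfaces of Karcher and Wei [4, 11]; see [1, §3]. Small $\varepsilon$ is meant to model parallel planes joined by small catenoidal necks. That regime is treated by Traizet's method of opening nodes in [2, 7], a method we do not need. Lemma 1 is the classical argument for functions with interlacing real zeros and poles.

## 2. The Weierstrass data

Fix $0<\varepsilon\le 1/4$. The parameters are
$$(b,q_1,q_2,\dots)\in K=\left[\tfrac32\varepsilon,\tfrac52\varepsilon\right]\times[\varepsilon^5,\varepsilon]^{\mathbb N}.$$
Put
$$a_1=\varepsilon,\qquad a_{n+1}=q_na_n,\qquad s_n=(-1)^{n+1},\qquad E=\{a_n,\ 1/a_n : n\ge1\}.$$
Since $a_n\le\varepsilon^n$, the product
$$F(z)=\prod_{n\ge1}\left(\frac{1-a_n/z}{1-a_nz}\right)^{s_n}\tag{1}$$
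is meromorphic on $\mathbb C\setminus\{0\}$. It is real on the real axis, and $F(1/z)=1/F(z)$. Its zeros and poles are the points of $E$. They are simple and alternate along $(0,\infty)$. The two adjacent to $1$ are the zero $a_1$ and the pole $1/a_1$.

Let $T$ be the compact Riemann surface of
$$u^2=z\,\frac{z+b}{1+bz}.$$
It is a double cover of the $z$-sphere branched over $0,-b,-1/b,\infty$, so it is a torus. Let $M$ be $T$ minus the points over $E\cup\{0,\infty\}$, and put
$$g=uF(z),\qquad \Phi=\Bigl(g-\frac1g,\ -i\Bigl(g+\frac1g\Bigr),\ 2\Bigr)\frac{dz}{z}.\tag{2}$$

On $M$, the form $dz/z$ is holomorphic and vanishes only at $z=-b$ and $z=-1/b$, to first order. The function $g$ has a simple zero at the first point, a simple pole at the second, and no other zero or pole on $M$. Hence $\Phi$ satisfies the hypotheses of (W) on $M$.

We work mostly on
$$D=\{\operatorname{Im}z\ge0\}\setminus(E\cup\{0\}),$$
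which we regard as a closed subset of $M$ by taking the continuous branch of $u$ with $u(1)=1$. Put $J=[-1/b,-b]$. The boundary of $D$ is the union of
$$\Gamma_1=(-\infty,-1/b]\cup[-b,0)\qquad\text{and}\qquad\Gamma_2=J\cup\bigl((0,\infty)\setminus E\bigr).$$
The functions $u$ and $g$ are purely imaginary on $\Gamma_1$ and real on $\Gamma_2$, apart from their pole at $-1/b$. Moreover,
$$g(1/\bar z)=1/\overline{g(z)}\qquad\text{on }D,\tag{3}$$
since the two sides have the same square and agree at $z=1$.

**Lemma 1.** *In the interior of $D$ we have $\operatorname{Im}g>0$.*

*Proof.* If $\operatorname{Im}z>0$ and $c<d$, then $\arg\frac{z-d}{z-c}$ is the angle that $[c,d]$ subtends at $z$. The negative real axis subtends $\arg z$, and the positive real axis subtends $\pi-\arg z$.

Group the factors of (1) in consecutive pairs. This shows that $\arg F$ is the total angle subtended by the disjoint intervals $[a_{2k},a_{2k-1}]$ and $[1/a_{2k-1},1/a_{2k}]$, $k\ge1$. So $0<\arg F<\pi-\arg z$.

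Similarly, $\arg u$ is the average of the angles subtended by $(-\infty,0]$ and by $J$. So $0<\arg u<\arg z$. Adding gives $0<\arg g<\pi$. ∎

It follows that $g$ and $-1/g$ are strictly increasing on every interval of the real axis on which they are real and finite.

## 3. Choice of the parameters

We need all the Scherk ends to have the same period, and we need the handle to close. The relevant quantities are
$$\rho_n=\lim_{z\to a_n}|g(z)|^{-s_n}\,\Bigl|1-\frac z{a_n}\Bigr|,\qquad P=\frac2\pi\int_0^\pi\operatorname{Re}g(e^{it})\,dt.$$
Thus $\rho_n>0$ is the absolute value of the residue at $a_n$ of whichever of $g\,dz/z$ and $g^{-1}dz/z$ has a pole there. By (3), the corresponding number at $1/a_n$ is also $\rho_n$.

We write $A\asymp B$ if $C^{-1}B\le A\le CB$ for an absolute constant $C$. The constants in $O(\cdot)$ are also absolute. In particular, none of these constants depends on $\varepsilon$, on $n$ or on the point of $K$.

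**Lemma 2.** *For all parameters in $K$ and all $n\ge1$:*

1. $\rho_1\asymp1/\varepsilon$ *and* $\rho_n\rho_{n+1}\asymp q_n^{-1/2}$;
2. $|g|^{-s_n}\asymp\rho_n$ *on the circle* $|z|=a_n/2$;
3. $P=b-2\varepsilon+O(\varepsilon^2)$.

*Proof.* Let $a_n/2\le|z|\le a_n$. For $m\le n$, write
$$|1-a_m/z|=\frac{a_m}{|z|}\,|1-z/a_m|.$$
Consider the numbers
$$a_mz\ \ (m\ge1),\qquad a_m/z\ \ (m>n),\qquad z/a_m\ \ (m<n).$$
Each has modulus at most $1/2$. Their moduli sum to less than $2$, by comparison with three geometric series of ratio $1/4$. So the product of $|1-w|^{\pm1}$ over all these numbers $w$ is $\asymp1$, whatever the signs. Therefore
$$|F(z)|\asymp|1-z/a_n|^{s_n}\prod_{m\le n}\Bigl(\frac{a_m}{|z|}\Bigr)^{s_m}.$$
Since $s_1+\dots+s_n\in\{0,1\}$, replacing $|z|$ by $a_n$ changes the last product by a factor of at most $2$. Also $|u|^2\asymp\varepsilon a_n$, because $\varepsilon/2\le|z+b|\le7\varepsilon/2$. Hence
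$$|g(z)|\asymp d_n\,|1-z/a_n|^{s_n},\qquad\text{where}\quad d_n=\sqrt{\varepsilon a_n}\,\prod_{m\le n}\Bigl(\frac{a_m}{a_n}\Bigr)^{s_m}.$$
This gives $\rho_n\asymp d_n^{-s_n}$, and then assertion 2.

Next, $d_1=\varepsilon$ and
$$d_{n+1}/d_n=q_n^{\frac12-(s_1+\dots+s_n)}=q_n^{-s_n/2}.$$
So $\rho_1\asymp1/\varepsilon$ and $\rho_n\rho_{n+1}\asymp(d_{n+1}/d_n)^{s_n}=q_n^{-1/2}$. This is assertion 1.

Finally, let $z=e^{it}\in D$. Since $\sum_{n\ge2}a_n=O(\varepsilon^2)$,
$$g(z)=z\Bigl(\frac{1+b/z}{1+bz}\Bigr)^{1/2}\,\frac{1-\varepsilon/z}{1-\varepsilon z}\,\bigl(1+O(\varepsilon^2)\bigr)=z+\Bigl(\frac b2-\varepsilon\Bigr)(1-z^2)+O(\varepsilon^2).$$
Integrating the real part over $0\le t\le\pi$ gives assertion 3. ∎

**Lemma 3.** *If $\varepsilon$ is small enough, there is a point of $K$ at which $P=0$ and all the $\rho_n$ are equal.*

*Proof.* Define a map $(b,q_1,q_2,\dots)\mapsto(b',q_1',q_2',\dots)$ on $K$ by
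$$b'=b-P,\qquad q_n'=q_n\Bigl(\frac{\rho_n\rho_{n+1}}{\rho_1^2}\Bigr)^2.$$
By Lemma 2, $b'=2\varepsilon+O(\varepsilon^2)$ and $q_n'\asymp\varepsilon^4$, uniformly in $n$. So for small $\varepsilon$ the map sends $K$ into $K$.

The map is continuous for the product topology. Indeed, each factor in the products defining $\rho_n$ and $g(e^{it})$ depends continuously on finitely many coordinates. These products converge uniformly on $K$, and uniformly in $t$, because $a_m\le\varepsilon^m$ and $a_m/a_n\le\varepsilon^{m-n}$ for $m>n$.

By (S) there is a fixed point. At that point $P=0$ and $\rho_n\rho_{n+1}=\rho_1^2$ for all $n$. By induction, $\rho_n=\rho_1$ for all $n$. ∎

From now on we fix such parameters and write $\rho$ for the common value of the $\rho_n$.

## 4. A quarter of the surface

Since $D$ is simply connected, there is a map $X=(x_1,x_2,x_3):D\to\mathbb R^3$ with $dX=\operatorname{Re}\Phi$. We normalize it by
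$$x_1(-b)=0,\qquad x_2(1)=0,\qquad x_3=2\log|z|.$$
In polar coordinates $z=re^{it}$,
$$\begin{aligned}
r\,\partial_rx_1&=\operatorname{Re}(g-1/g),&\qquad \partial_tx_1&=-\operatorname{Im}(g-1/g),\\
r\,\partial_rx_2&=\operatorname{Im}(g+1/g),&\qquad \partial_tx_2&=\operatorname{Re}(g+1/g).
\end{aligned}\tag{4}$$

Let $p\in E$. The monotonicity noted after Lemma 1 determines the signs of the residues at $p$. If $p$ is a zero of $g$, then $g^{-1}dz/z$ has residue $\rho$. If $p$ is a pole, then $g\,dz/z$ has residue $-\rho$. So near $p$,
$$(x_1,x_2)=\rho\,\bigl(-\log|z-p|,\ \pm\arg(z-p)\bigr)+(\text{a map smooth at }p),\tag{5}$$
with the sign $+$ at zeros and $-$ at poles.

**Lemma 4.** *The map $X$ sends $D$ injectively into*
$$W=\{x_1\ge0,\ 0\le x_2\le\pi\rho\}.$$
*Moreover, $x_1=0$ exactly on $\Gamma_1$, and $x_2\in\{0,\pi\rho\}$ exactly on $\Gamma_2$.*

*Proof.* **Step 1: the function $x_1$, and injectivity.** By (4), $x_1$ is constant on each of the two components of $\Gamma_1$.

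Along $J$, the function $g$ increases from $-\infty$ to $0$, and $g(1/z)=1/g(z)$ by (3). In particular $g(-1)=-1$. So on the interior of $J$, the derivative $r\,\partial_rx_1=g-1/g$ is an odd function of $\log r$ and is positive for $r<1$. Hence $x_1(-1/b)=x_1(-b)=0$, and $x_1>0$ in the interior of $J$. In particular $x_1=0$ on $\Gamma_1$.

By (4) and Lemma 1,
$$\partial_tx_1=-(1+|g|^{-2})\operatorname{Im}g<0\qquad\text{for }0<t<\pi.$$
So on each semicircle $|z|=r$, the function $x_1$ decreases strictly to the value $x_1(-r)\ge0$. Hence $x_1>0$ on $D\setminus\Gamma_1$. Also $X$ is injective, since $x_3$ determines $r$ and then $x_1$ determines $t$.

**Step 2: the function $x_2$ on $\Gamma_2$.** By (4), $x_2$ is constant on each component of $\Gamma_2$. It is $0$ on $(a_1,1/a_1)$. By (5), as we pass a point of $E$ from left to right, $x_2$ jumps by $-\pi\rho$ at a zero of $g$ and by $+\pi\rho$ at a pole. Zeros and poles alternate, with $a_1$ a zero and $1/a_1$ a pole. So $x_2$ takes the values $0$ and $\pi\rho$ alternately on the components of $(0,\infty)\setminus E$.

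By (3), $|g|=1$ on the unit semicircle. So (4) gives $x_2(-1)-x_2(1)=\pi P=0$, and $x_2=0$ on $J$.

**Step 3: the function $x_2$ off $\Gamma_2$.** By (4), the normal derivative of $x_2$ vanishes on $\Gamma_1\setminus\Gamma_2$. So the rule $x_2(\bar z)=x_2(z)$ extends $x_2$ to a harmonic function on the connected domain
$$U=\mathbb C\setminus\bigl(J\cup[0,\infty)\bigr).$$
Its boundary values are $0$ or $\pi\rho$, except on the countable set $E\cup\{0,\infty\}$.

We check that $x_2$ is bounded. By assertion 2 of Lemma 2 and by (3),
$$|\partial_tx_2|\le|g|+1/|g|=O(\rho+1/\rho)$$
on the circles $|z|=a_n/2$ and $|z|=2/a_n$. Integrating from the positive real axis gives $|x_2|\le A$ on these circles, for a constant $A\ge\pi\rho$ independent of $n$. On the part of $U$ between the two circles, $x_2$ is bounded by (5), so (MP) gives $|x_2|\le A$ there. Letting $n\to\infty$, we get $|x_2|\le A$ on $U$.

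Now (MP), applied on $U$, gives $0\le x_2\le\pi\rho$. Since $x_2$ is not constant, both inequalities are strict on $U$, which contains $D\setminus\Gamma_2$. ∎

## 5. Proof of the Theorem

Let $\tau=(0,2\pi\rho,0)$ and $N=\mathbb R^3/\mathbb Z\tau\cong\mathbb R^2\times\mathbb S^1$. We regard $W$ as a subset of $N$.

**An injective minimal immersion $M\to N$.** The commuting involutions
$$\sigma_1(z,u)=(\bar z,-\bar u),\qquad\sigma_2(z,u)=(\bar z,\bar u)$$
generate a group of order four acting on $M$. Each orbit meets $D$ exactly once, and the set of points of $D$ fixed by $\sigma_j$ is $\Gamma_j$.

For $j=1,2$, let $R_j$ be the isometry of $N$ that changes the sign of $x_j$. These also generate a group of order four, and each orbit meets $W$ exactly once. In $W$, the fixed set of $R_1$ is $\{x_1=0\}$ and that of $R_2$ is $\{x_2=0\}\cup\{x_2=\pi\rho\}$.

In both actions, a point is fixed by the product of the two generators only if it is fixed by each. So Lemma 4 says that $X:D\to W$ is injective and that the stabilizers of $p$ and $X(p)$ correspond under $\sigma_j\leftrightarrow R_j$. Therefore
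$$X(\sigma_1^k\sigma_2^l\,p)=R_1^kR_2^l\,X(p)\qquad(p\in D,\ \ k,l\in\{0,1\})$$
gives a well-defined, continuous and injective map $X:M\to N$.

From (2) we have $\sigma_j^*\operatorname{Re}\Phi=R_j\operatorname{Re}\Phi$. So $dX=\operatorname{Re}\Phi$ on each of the four copies of $D$. Near any point of $M$, the map $X$ thus differs from a local primitive of $\operatorname{Re}\Phi$ by a constant on each copy containing that point. These constants agree by continuity. Hence $dX=\operatorname{Re}\Phi$ on all of $M$, and $X$ is a minimal immersion by (W).

**Properness.** We have $|x_3|\to\infty$ as $z\to0$ or $z\to\infty$. By (5), $|x_1|\to\infty$ as $z$ tends to a point of $E$. Since $T$ is compact, $X$ is proper. Being a proper injective immersion, it is an embedding.

**Genus and limit ends.** The surface $M$ is a torus minus a countable compact set. So it has genus one, and its space of ends is the removed set. The points over $E$ are isolated in this set, and they accumulate exactly at the two points $z=0$ and $z=\infty$ of $T$. So $M$ has infinitely many annular ends and exactly two limit ends.

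**The annular ends are parallel Scherk ends.** Let $p\in E$, and consider the puncture over $p$ that is adjacent to $D$. Since $dX=\operatorname{Re}\Phi$, formula (5) holds on a full punctured neighbourhood of it. Thus
$$\zeta:=\exp\bigl((-x_1\pm ix_2)/\rho\bigr)=(z-p)\,e^{h(z)},$$
with $h$ smooth at $p$. So $\zeta$ is a smooth local coordinate centred at the puncture. The end is therefore a graph over a half-cylinder $\{x_1>c\}$ in $\mathbb R\times(\mathbb R/2\pi\rho\mathbb Z)$, with height
$$x_3=2\log p+O(|\zeta|)=2\log p+O(e^{-x_1/\rho}).$$
Here the constants may depend on the end. This is a horizontal Scherk end. The other end over $p$ is its image under $R_1$, and is also horizontal.

**The surface in $\mathbb R^3$.** Let $\Sigma\subset\mathbb R^3$ be the preimage of $X(M)$. It is a properly embedded minimal surface invariant under $\tau$. It is connected, because a loop around a Scherk end generates $\pi_1(N)$.

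Finally, $\Sigma$ has no other periods. The tangent plane of $X(M)$ is horizontal exactly at the zeros of $dz/z$, that is, at the two points $X(-b)$ and $X(-1/b)$. A translation preserving $\Sigma$ induces a translation of $N$ that permutes these two points. They lie at different heights, so it fixes both, and hence it belongs to $\mathbb Z\tau$.

Thus $\Sigma$ is singly periodic, and its quotient $X(M)$ has genus one, infinitely many parallel Scherk ends and two limit ends. ∎
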